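\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cnj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\err}{O\!\left(\frac{\log r}{r}\right)}

\title{A convexity bound for quantum $6j$-symbols and the Volume Conjecture for fundamental shadow links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Belletti, Detcherry, Kalfagianni and Yang that complements of fundamental shadow links satisfy the Turaev-Viro volume conjecture.

The difficulty in that theorem is the sharp upper bound for quantum $6j$-symbols at $q=e^{\frac{2\pi i}{r}}$. We obtain it for all colorings at once from one inequality for the Lobachevsky function, whose proof uses only convexity in one variable.
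\end{abstract}

\section{Introduction}

For a compact $3$-manifold $M$ and an odd integer $r\geqslant 3$, let $TV_r(M)$ be the Turaev-Viro invariant \cite{TV} at the root of unity $q=e^{\frac{2\pi i}{r}}$. Chen and Yang \cite{CY} predicted that these numbers detect hyperbolic volume.

\begin{cnj}\label{volconj}
If $M$ is a hyperbolic $3$-manifold of finite volume, then along the odd integers
\[
\lim_{r\to\infty}\frac{2\pi}{r}\log|TV_r(M)|=\Vol(M).
\]
\end{cnj}

This paper concerns the fundamental shadow links of Costantino and D.~Thurston \cite{CT}. Such a link is assembled from $c\geqslant1$ blocks and lies in $M_c=\#^{c+1}(S^1\times S^2)$. Its complement is hyperbolic of volume $2cv_8$, where $v_8$ is the volume of the regular ideal octahedron. Dehn fillings of these complements give all compact orientable $3$-manifolds whose boundary is empty or a union of tori. We give a new proof of the following theorem of Belletti, Detcherry, Kalfagianni and Yang \cite[Theorem 1.1]{BDKY}.

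\begin{teo}\label{main}
For every $c\geqslant1$ and every fundamental shadow link $L\subset M_c$,
\[
\frac{2\pi}{r}\log|TV_r(M_c\setminus L)|=2cv_8+\err
\]
as $r\to\infty$ through odd integers. In particular Conjecture \ref{volconj} holds for $M_c\setminus L$.
\end{teo}

The first cases of the conjecture, the figure-eight knot and the Borromean rings, are due to Detcherry, Kalfagianni and Yang \cite{DKY}. Costantino \cite{C1,C2} had earlier computed the colored Jones invariants of fundamental shadow links and proved a version of Kashaev's conjecture for them. More recently, Ibarra, McQuire and Purcell \cite{IMP} reproved Conjecture \ref{volconj} for flat octahedral fully augmented links. Long integral fillings of fundamental shadow link complements are treated by Shen \cite{Shen} and by Meng, Wu, Yang and Yang \cite{MWYY}.

The invariant in Theorem \ref{main} is a sum of nonnegative terms, each a product of squared moduli of quantum $6j$-symbols. One explicit term gives the lower bound. The work lies in the upper bound, which is the next statement \cite[Theorem 1.2]{BDKY}.

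\begin{teo}\label{bound}
There is a constant $C$ such that, for every odd $r\geqslant3$ and every $r$-admissible $6$-tuple $\bn$, the modulus $\tau_r(\bn)$ of the quantum $6j$-symbol of $\bn$ satisfies
\[
\tau_r(\bn)\leqslant r^C e^{\frac{r}{2\pi}v_8}.
\]
\end{teo}

A weaker bound was found by Detcherry and Kalfagianni \cite{DK}. The proof in \cite{BDKY} is the only one known to us for all colorings, and it is the one quoted in \cite{MWYY,Shen}. It first sorts the colorings into cases by means of symmetries of the $6j$-symbol. It then maximizes a function of three variables and a function of seven variables, examining the boundary, singular and critical points of each. A remaining case is reduced to the others through the volume formula of Murakami-Yano and Ushijima \cite{MY,U}.

Our proof uses none of these steps. The growth rate of a term in the sum defining the $6j$-symbol is a function of a $4\times4$ array of angles. We cut the array into four $2\times2$ squares and bound the contribution of each square by $v_8/4$ plus a correction. The corrections of diagonally opposite squares cancel. The bound for one square is proved in Section \ref{sectec} by elementary calculus, with no search for critical points, no volume formula and no numerical comparison.

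The new ingredients are this cutting and the bound for a square. The rest comes from earlier work. Estimating the sum term by term, and using the constant sign of its terms for the lower bound, follows \cite{C2,DK,BDKY}. Seven of our eight angles are the coordinates used in \cite[Section 4]{BDKY}. The $4\times4$ form of the summand appears in \cite[Section 2.2]{MWY} and in the integrand of the $b$-$6j$ symbol, see \cite[Section 2]{MWYY}. The topological reduction is that of \cite{C1,C2,DKY,BDKY}, and we include it for completeness.

Section \ref{sec6j} fixes notation. Section \ref{secbound} deduces Theorem \ref{bound} from one technical lemma and shows that the bound is attained. The lemma is proved in Section \ref{sectec}, and Theorem \ref{main} in Section \ref{secvol}.

\section{The quantum \texorpdfstring{$6j$}{6j}-symbols}\label{sec6j}

From now on $r\geqslant3$ is odd. We use the real quantum integers and factorials
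\[
\{n\}=2\sin\frac{2\pi n}{r},\qquad \{n\}!=\{1\}\{2\}\cdots\{n\},\qquad\{0\}!=1.
\]
Thus $\{n\}>0$ for $0<n<r/2$ and $\{n\}<0$ for $r/2<n<r$.

A triple of elements of $\{0,\dots,r-2\}$ is \emph{$r$-admissible} if it satisfies the triangle inequalities and its sum is even and at most $2r-4$. A $6$-tuple $\bn=(n_1,\dots,n_6)$ is \emph{$r$-admissible} if the four triples
\[
(n_1,n_2,n_3),\quad(n_1,n_5,n_6),\quad(n_2,n_4,n_6),\quad(n_3,n_4,n_5)
\]
are. Let $T_1,\dots,T_4$ be the half-sums of these triples, and put
\[
Q_1=\tfrac{n_1+n_2+n_4+n_5}{2},\qquad Q_2=\tfrac{n_1+n_3+n_4+n_6}{2},\qquad Q_3=\tfrac{n_2+n_3+n_5+n_6}{2}.
\]
Admissibility gives $T_i\leqslant r-2$ and $0\leqslant Q_j-T_i\leqslant r-2$. Also
\begin{equation}\label{balance}
T_1+T_2+T_3+T_4=n_1+\dots+n_6=Q_1+Q_2+Q_3.
\end{equation}

Up to a fourth root of unity, which will play no role, the \emph{quantum $6j$-symbol} of $\bn$ at $q=e^{\frac{2\pi i}{r}}$ is $\{1\}\sum_zS_z$, where
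\begin{equation}\label{summand}
S_z=\left|\frac{\prod_{i=1}^4\prod_{j=1}^3\{Q_j-T_i\}!}{\prod_{i=1}^4\{T_i+1\}!}\right|^{\frac12}
\frac{(-1)^z\{z+1\}!}{\prod_{i=1}^4\{z-T_i\}!\,\prod_{j=1}^3\{Q_j-z\}!}
\end{equation}
and $z$ runs over the integers with
\begin{equation}\label{range}
\max(T_1,T_2,T_3,T_4)\leqslant z\leqslant\min(Q_1,Q_2,Q_3,r-2).
\end{equation}
The usual formula also includes terms with $z\geqslant r-1$, but these vanish. We write $\tau_r(\bn)=\{1\}\left|\sum_zS_z\right|$, and we set $\tau_r(\bn)=0$ if $\bn$ is not $r$-admissible.

The invariant $TV_r$ is the state sum formed from these symbols, with colors $0,\dots,r-2$, normalized as in \cite[Section 2.2]{DKY}. The only property of it that we need is stated in Section \ref{secvol}.

\section{The upper bound and its sharpness}\label{secbound}

The Lobachevsky function
\[
\Lambda(x)=-\int_0^x\log|2\sin t|\,dt
\]
is continuous, odd and $\pi$-periodic. In particular $\Lambda(\pi/2)=0$. We have $v_8=8\Lambda(\pi/4)$.

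The following estimate is standard \cite[Proposition 8.2]{GL}, \cite[Proposition 4.1]{DK}. All implied constants in this section are absolute.

\begin{lem}\label{factorial}
For $0\leqslant n\leqslant r-2$, both $\log|\{n\}!|$ and $\log|\{n+1\}!|$ are equal to
\[
-\frac{r}{2\pi}\Lambda\left(\frac{2\pi n}{r}\right)+O(\log r).
\]
\end{lem}

\begin{proof}
Let $g(t)=\log|2\sin(2\pi t/r)|$. We must compare $\sum_{k=1}^ng(k)$ with $\int_0^ng$. We have $g(t)=\log(d(t)/r)+O(1)$, where $d(t)$ is the distance from $t$ to $\frac r2\Z$. Hence $g(k)$ and $\int_{k-1}^kg$ are $O(\log r)$ for $1\leqslant k\leqslant r-1$. This lets us ignore the term $g(n+1)$ and the two indices $k=1$ and $k=\frac{r+1}{2}$. For the other indices, the differences $|g(k)-\int_{k-1}^kg|$ add up to at most the total variation of $g$ on $[1,\frac{r-1}2]$ and $[\frac{r+1}2,r-1]$. This is $O(\log r)$, because $g$ is concave and $O(\log r)$ on each of these intervals.
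\end{proof}

Given an $r$-admissible $\bn$ and an integer $z$ as in \eqref{range}, put $Q_4=r$ and
\[
a_i=\frac{2\pi}{r}(z-T_i),\qquad b_j=\frac{2\pi}{r}(Q_j-z),\qquad 1\leqslant i,j\leqslant4.
\]
These eight numbers are nonnegative, and by \eqref{balance} their sum is $2\pi$. Apply Lemma \ref{factorial} to each factorial in \eqref{summand}. Since $\Lambda(2\pi z/r)=-\Lambda(b_4)$ and $\Lambda(2\pi T_i/r)=-\Lambda(a_i+b_4)$, we get
\begin{equation}\label{rate}
\frac{2\pi}{r}\log|S_z|=W(a,b)+\err,
\end{equation}
where
\[
W(a,b)=\sum_{i=1}^4\Lambda(a_i)+\sum_{j=1}^4\Lambda(b_j)-\frac12\sum_{i,j=1}^4\Lambda(a_i+b_j).
\]

For $I,J\in\big\{\{1,2\},\{3,4\}\big\}$, set
\[
H_{IJ}=\sum_{i\in I}\Lambda(a_i)+\sum_{j\in J}\Lambda(b_j)-\sum_{i\in I,\,j\in J}\Lambda(a_i+b_j),\qquad
\sigma_{IJ}=\sum_{i\in I}a_i+\sum_{j\in J}b_j.
\]
Each index lies in two of the four squares $I\times J$, and each pair $(i,j)$ lies in one. Therefore
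\begin{equation}\label{squares}
2W=\sum_{I,J}H_{IJ}.
\end{equation}
The next lemma bounds a single square. It is proved in Section \ref{sectec}.

\begin{lem}\label{square}
Let $x,x',y,y'\geqslant0$ have sum $\sigma\leqslant2\pi$, and let
\begin{align*}
H={}&\Lambda(x)+\Lambda(x')+\Lambda(y)+\Lambda(y')\\
&-\Lambda(x+y)-\Lambda(x+y')-\Lambda(x'+y)-\Lambda(x'+y').
\end{align*}
Then
\[
H\leqslant\frac{v_8}{2}+\phi(\sigma),\qquad\text{where}\qquad\phi(\sigma)=\frac{\log2}{2}(\sigma-\pi)-2\Lambda\left(\frac\sigma2\right).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{bound}]
Since $\Lambda(\pi-t)=-\Lambda(t)$, we have $\phi(2\pi-\sigma)=-\phi(\sigma)$. If $I^c$ and $J^c$ are the complements of $I$ and $J$, then $\sigma_{IJ}+\sigma_{I^cJ^c}=2\pi$. So Lemma \ref{square} gives
\[
H_{IJ}+H_{I^cJ^c}\leqslant v_8,
\]
and $W\leqslant v_8$ by \eqref{squares}. There are fewer than $r$ terms $S_z$, and $\{1\}\leqslant2$, so the theorem follows from \eqref{rate}.
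\end{proof}

The exponent $v_8$ is attained when all eight angles are close to $\pi/4$.

\begin{lem}\label{sharp}
Write $r=4m\pm1$ and let $\bn_r=(2m,\dots,2m)$. Then as $r\to\infty$,
\[
\frac{2\pi}{r}\log\tau_r(\bn_r)=v_8+\err.
\]
\end{lem}

\begin{proof}
For $r\geqslant9$ the tuple is $r$-admissible. It has $T_i=3m$ and $Q_1=Q_2=Q_3=4m$, so $z$ runs from $3m$ to $r-2$. For $3m\leqslant z\leqslant r-3$,
\[
\frac{S_{z+1}}{S_z}=-\frac{\{z+2\}\{4m-z\}^3}{\{z+1-3m\}^4}>0,
\]
because $r/2<z+2<r$ and $0<4m-z<r/2$. Hence there is no cancellation, and $\tau_r(\bn_r)\geqslant\{1\}|S_z|$ for each $z$. For large $r$ we may take $z=\lfloor7m/2\rfloor$. Then every $a_i$ and $b_j$ is $\pi/4+O(1/r)$, so
\[
W(a,b)=8\Lambda(\pi/4)-8\Lambda(\pi/2)+O(1/r)=v_8+O(1/r).
\]
As $\log\{1\}=O(\log r)$, the lower bound follows from \eqref{rate}. The upper bound is Theorem \ref{bound}.
\end{proof}

\section{Proof of the technical lemma}\label{sectec}

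For a pair of real numbers $P=(x,y)$, write $s(P)=x+y$ and
\[
D(P)=2\Lambda\left(\frac{x+y}{2}\right)-\Lambda(x)-\Lambda(y).
\]
We need two properties of $D$. The first is a form of the classical fact that, among ideal tetrahedra with one prescribed dihedral angle, the isosceles one has the largest volume; compare \cite{Mi}.

\begin{lem}\label{defect}
\begin{enumerate}[(1)]
\item $D(P)\geqslant0$ if $0\leqslant s(P)\leqslant\pi$, and $D(P)\leqslant0$ if $\pi\leqslant s(P)\leqslant2\pi$.
\item If $P,P'\in[0,\infty)^2$ and $s(P+P')\leqslant\pi$, then $D(P+P')\leqslant D(P)+D(P')$.
\end{enumerate}
\end{lem}

\begin{proof}
By the definition of $\Lambda$,
\begin{equation}\label{integral}
D(m+u,m-u)=\int_0^u\log\left|\frac{\sin(m+t)}{\sin(m-t)}\right|dt.
\end{equation}

(1) The left side of \eqref{integral} is even and $\pi$-periodic in $u$, so we may take $0\leqslant u\leqslant\pi/2$. Since
\[
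\sin^2(m+t)-\sin^2(m-t)=\sin2m\,\sin2t,
\]
the integrand has the sign of $\sin2m$.

(2) As $D(0,0)=0$, we may assume that $P$ and $P'$ are nonzero. Put $\sigma=s(P+P')$, and let $E$ be the segment from $(\sigma,0)$ to $(0,\sigma)$. The function $D$ is convex on $E$, because for $0<x<\sigma$
\[
\frac{d^2}{dx^2}D(x,\sigma-x)=\cot x+\cot(\sigma-x)=\frac{\sin\sigma}{\sin x\,\sin(\sigma-x)}\geqslant0.
\]
Moreover,
\begin{equation}\label{ray}
\lambda D(R)\leqslant D(\lambda R)\qquad\text{for }R\in E\text{ and }0<\lambda\leqslant1.
\end{equation}
Indeed, by symmetry we may write $R=(m+u,m-u)$ with $0\leqslant u\leqslant m\leqslant\pi/2$. Then \eqref{integral} gives
\[
\frac{D(\lambda R)}{\lambda}=\int_0^u\log\frac{\sin\lambda(m+t)}{\sin\lambda(m-t)}\,dt.
\]
The $\lambda$-derivative of the integrand is $(m+t)\cot\lambda(m+t)-(m-t)\cot\lambda(m-t)$. This is negative, since $w\cot w$ decreases on $(0,\pi)$. So $D(\lambda R)/\lambda$ is nonincreasing in $\lambda$, which proves \eqref{ray}.

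Now write $P=\lambda R$ and $P'=(1-\lambda)R'$, with $\lambda=s(P)/\sigma$ and $R,R'\in E$. By convexity and \eqref{ray},
\[
D(P+P')\leqslant\lambda D(R)+(1-\lambda)D(R')\leqslant D(P)+D(P').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{square}]
Let $f(t)=2\Lambda(t/2)-\Lambda(t)$. On $(0,\pi)$ its derivative $f'(t)=\log(2\cos(t/2))$ is decreasing. Hence $f$ lies below its tangent line at $\pi/2$:
\begin{equation}\label{tangent}
f(t)\leqslant\ell(t):=\frac{v_8}{4}+\frac{\log2}{2}\left(t-\frac\pi2\right)\qquad\text{for }0\leqslant t\leqslant\pi.
\end{equation}
For $P=(x,y)$ put
\[
V(P)=\Lambda(x)+\Lambda(y)-\Lambda(x+y)=f(s(P))-D(P).
\]
Then
\begin{equation}\label{single}
V(P)\leqslant\ell(s(P))\qquad\text{whenever }s(P)\geqslant0.
\end{equation}
If $s(P)\leqslant\pi$, this follows from \eqref{tangent} and Lemma \ref{defect}(1). The general case reduces to this one, since subtracting $\pi$ from $x$ preserves the left side and decreases the right side.

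Take $P=(x,y)$ and $P'=(y',x')$. Then $P+P'=(x+y',x'+y)$, and
\[
H+2\Lambda(\sigma/2)=V(P)+V(P')+D(P+P').
\]
If $\sigma\geqslant\pi$, the last term is nonpositive by Lemma \ref{defect}(1), and we apply \eqref{single} to the other two. If $\sigma\leqslant\pi$, the right side is at most $f(s(P))+f(s(P'))$ by Lemma \ref{defect}(2), and we apply \eqref{tangent}. Either way,
\[
H+2\Lambda(\sigma/2)\leqslant\ell(s(P))+\ell(s(P'))=\frac{v_8}{2}+\frac{\log2}{2}(\sigma-\pi).\qedhere
\]
\end{proof}

\section{The volume conjecture for fundamental shadow links}\label{secvol}

A \emph{block} is a $3$-ball whose boundary carries four disjoint disks and six arcs, arranged like the vertices and edges of a tetrahedron. Glue the disks of $c$ blocks in pairs, matching the endpoints of the arcs, so that the result is connected. This gives a handlebody of genus $c+1$, orientable or not, and the arcs close up to a link $L$ in its boundary. Take the orientation double cover of the handlebody and identify boundary points exchanged by the deck involution. The resulting manifold is $M_c$, and $L\subset M_c$ is a \emph{fundamental shadow link}. By \cite[Proposition 3.33]{CT}, $M_c\setminus L$ is hyperbolic of volume $2cv_8$.

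The gluing disks double to $2c$ spheres in $M_c$, each meeting $L$ in three points. These spheres cut $(M_c,L)$ into $c$ pieces, one for each block. Each piece is a copy of $S^3$ containing a planar tetrahedral graph, with a ball removed around each vertex.

Let $RT_r$ be the $SO(3)$ TQFT of \cite{BHMV} at $A=e^{\frac{\pi i}{r}}$, with colors in $J_r=\{0,2,\dots,r-3\}$, and let $\eta=\{1\}/\sqrt r$. Framings and $p_1$-structures change the invariants only by factors of modulus one, so we suppress them. Besides the gluing axiom, we use the following standard facts.

\begin{enumerate}[(T1)]
\item Let $X$ be a compact connected oriented $3$-manifold with nonempty toroidal boundary, let $DX$ be its double, and let $b_2(X)=\dim H_2(X;\Z/2)$. Then $|TV_r(X)|=2^{b_2(X)}|RT_r(DX)|$. See \cite{BP} and \cite[Theorems 2.9 and 3.1]{DKY}.
\item The solid tori with core colored by an element of $J_r$ form an orthonormal basis of the space of the torus \cite[Corollary 4.10 and Remark 4.12]{BHMV}.
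\item The space of a sphere with three points colored in $J_r$ is zero unless the triple is $r$-admissible. In that case it is a line, spanned by a ball containing one trivalent vertex \cite[Section 4]{BHMV}.
\item For a colored trivalent graph $G\subset S^3$ with Kauffman bracket $\langle G\rangle$, we have $|RT_r(S^3,G)|=\eta|\langle G\rangle|$. The theta graph colored by an $r$-admissible triple $v$ has bracket $\theta(v)\neq0$. The tetrahedral graph colored by an $r$-admissible $\bn$ has bracket of modulus $\tau_r(\bn)\prod_v|\theta(v)|^{1/2}$, where $v$ runs over the four triples of $\bn$. See \cite[Chapter 9]{KL} or \cite[Section 2]{DKY}.
\end{enumerate}

These facts give the formula below, which combines Costantino's computation \cite{C1,C2} with the argument of \cite{DKY}, as in \cite[Section 5]{BDKY}.

\begin{prop}\label{formula}
Let $L\subset M_c$ be a fundamental shadow link with $k$ components, and let $X$ be its exterior. For a coloring $col\in J_r^k$ of $L$, let $col(B)$ be the $6$-tuple of colors on the arcs of the block $B$. Then
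\[
|TV_r(X)|=2^{b_2(X)}\,\eta^{-2c}\sum_{col\in J_r^k}\ \prod_B\tau_r(col(B))^2.
\]
\end{prop}

\begin{proof}
The number $RT_r(DX)$ is the squared norm of the vector defined by $X$. Its coordinates in the orthonormal basis given by (T2) are the numbers $RT_r(M_c,L,col)$. So by (T1),
\[
|TV_r(X)|=2^{b_2(X)}\sum_{col\in J_r^k}|RT_r(M_c,L,col)|^2.
\]
It remains to show that $|RT_r(M_c,L,col)|=\eta^{-c}\prod_B\tau_r(col(B))$.

If one of the $2c$ spheres carries a triple that is not $r$-admissible, both sides vanish by (T3). Otherwise, consider a sphere carrying a triple $v$. By (T3) and (T4), its space is spanned by a vector whose pairing with itself has modulus $\eta|\theta(v)|$. Hence cutting along this sphere, and capping both sides with a ball containing a vertex, multiplies $|RT_r|$ by $\eta|\theta(v)|$. Doing this for all the spheres leaves $c$ tetrahedral graphs in $c$ copies of $S^3$, with two vertices for each sphere. By (T4),
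\[
|RT_r(M_c,L,col)|\cdot\eta^{2c}\prod_v|\theta(v)|=\eta^{c}\prod_B\tau_r(col(B))\cdot\prod_v|\theta(v)|,
\]
where $v$ runs over the triples on the $2c$ spheres. Cancelling the factors $|\theta(v)|$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Proposition \ref{formula}, the factor before the sum has logarithm $O(\log r)$. The sum has fewer than $r^k$ terms, all nonnegative. By Theorem \ref{bound}, each term is at most $r^{2cC}e^{\frac{r}{2\pi}2cv_8}$. For $r=4m\pm1\geqslant9$, the coloring of every component by $2m\in J_r$ contributes $\tau_r(\bn_r)^{2c}$, which equals $e^{\frac{r}{2\pi}2cv_8+O(\log r)}$ by Lemma \ref{sharp}. Therefore
\[
\frac{2\pi}{r}\log|TV_r(M_c\setminus L)|=2cv_8+\err,
\]
with an implied constant depending only on $L$. Since $\Vol(M_c\setminus L)=2cv_8$, Conjecture \ref{volconj} holds for $M_c\setminus L$.
\end{proof}

\end{document}
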